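\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Renormalization and conjugacy of power-law Lorenz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lorenz maps whose branches are power laws with a common exponent $0<\nu\le1$. For every $\nu<1$, such a map is conjugate to a $\beta$-transformation as soon as its derivative is at least $1$. The same holds if the map expands on average and $\nu$ is close enough to $1$; the case $\nu=1$ is a theorem of Cui and Ding. The lower bound $1$ for the derivative cannot be replaced by any smaller constant.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Lorenz map} is a map $f$ of an interval $I=[u,v]$ which is continuous and strictly increasing on each side of an interior point $c$, with $f(c_-)=v$ and $f(c_+)=u$. It is \emph{expanding} if the preimages of $c$ are dense. In the geometric model of the Lorenz attractor \cite{ABS,GW}, the passage near the saddle gives $f$ a singularity of the form $|x-c|^\nu$ with $\nu<1$. The standard family with such a singularity is
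\begin{equation}\label{family}
f_{a,b,c,\nu}(x)=\begin{cases}
1-ac\left(\dfrac{c-x}{c}\right)^{\nu}, & x\in[0,c),\\[2mm]
b(1-c)\left(\dfrac{x-c}{1-c}\right)^{\nu}, & x\in(c,1],
\end{cases}
\end{equation}
where $0<c<1$, $0<ac\le1$, $0<b(1-c)\le 1$ and $0<\nu\le1$. We call these maps, and their affine conjugates, \emph{power-law maps}. The two branches have mean slopes $a,b$ and least slopes $\nu a,\nu b$. The map \emph{expands on average} if $ac+b(1-c)>1$. For $\nu=1$ it is piecewise linear.

A \emph{$\beta$-transformation} is a Lorenz map $x\mapsto\beta x+\alpha \bmod 1$ with $1<\beta\le2$ and $0\le\alpha\le2-\beta$. We ask when (\ref{family}) is topologically conjugate to one.

\subsection{Renormalization and conjugacy}

A Lorenz map of positive entropy is semiconjugate to a map of constant slope, and conjugate to it if it is transitive \cite{P,MT,AM}. The obstruction to conjugacy comes from renormalizations, that is, from pairs of iterates $(f^\ell,f^r)$ which form a Lorenz map on a smaller interval around $c$. Glendinning \cite{G} characterized the maps conjugate to $\beta$-transformations. In the language of \cite{CD,D,DS}, they are the expanding maps that are finitely renormalizable and have only \emph{periodic} (rotation-like) renormalizations.

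This criterion involves return times of unbounded length, so it is hard to verify for a given family. Cui and Ding \cite{CD} verified it for all maps (\ref{family}) with $\nu=1$ that expand on average. For nonlinear maps, the sufficient conditions that we know of require a definite amount of expansion, such as the classical bound $f'>\sqrt2$ \cite{W}; see \cite{OPR} for refinements. Entropy and bifurcations of Lorenz maps with infinite derivative are studied in \cite{MS}. Cholewa and Oprocha \cite{CO} have corrected parts of the theory of completely invariant sets on which \cite{CD} relies. We do not use that theory.

\subsection{Main result and ideas of proof}\ \

\medskip
\noindent{\bf Main Theorem.} {\it Let $f=f_{a,b,c,\nu}$ expand on average, with $0<\nu\le1$. Then $f$ is conjugate to a $\beta$-transformation in each of the following cases.
\begin{enumerate}
\item $f'\ge1$, that is, $\nu\min\{a,b\}\ge1$.
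\item $\nu\ge\nu_0$, where $\nu_0=\nu_0(a,b,c)<1$. One value of $\nu_0$ serves any compact set of parameters $(a,b,c)$ with $ac+b(1-c)>1$.
\end{enumerate}}
\medskip

Part (1) covers the whole range of exponents. Part (2) allows a branch to contract, and for $\nu=1$ it is the conjugacy theorem of \cite{CD}. When $\nu<1$ the exact formula (\ref{family}) is not needed.

\begin{theorem}\label{stable}
Let $f$ be as in the Main Theorem with $\nu<1$, and suppose that $\inf f'>1$ or $\nu\ge\nu_0$. There is $\delta>0$ with the following property. If $g$ is a Lorenz map on $[0,1]$ with discontinuity $c$, of class $C^1$ off $c$, and $|\log g'-\log f'|\le\delta$, then $g$ is conjugate to a $\beta$-transformation.
\end{theorem}

One might hope that the conclusion holds for every expanding power-law map. It does not, and the constant $1$ in part (1) is optimal.

\begin{theorem}\label{sharp}
For every $\theta<1$ there is a map $f=f_{a,b,c,\nu}$ with $\nu<1$ such that
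$$f'\ge\theta,\qquad \nu ac+\nu b(1-c)>1,\qquad \inf\,(f^N)'>1\ \text{ for some }N,$$
and $f$ is not conjugate to a $\beta$-transformation.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By Glendinning's criterion, the maps in the Main Theorem and in Theorem \ref{stable} are finitely renormalizable, and all their renormalizations are periodic.
\item The examples in Theorem \ref{sharp} have $\nu$ arbitrarily close to $1$, so $\nu_0$ cannot be chosen independent of $(a,b,c)$. We do not determine the best lower bound on $f'$ for an individual value of $\nu$.
\end{enumerate}
\end{remark}

The proof has three steps.

{\it Step 1.} If $f$ is not conjugate to a $\beta$-transformation, there is a renormalization interval $J=(p,q)$ whose endpoints lie on different periodic orbits. We call $J$ a \emph{trap}.

{\it Step 2.} Somewhere outside $J$, a point of the orbit of $q$ is immediately followed by a point of the orbit of $p$. The interval between them carries a horseshoe with two branches, one along each orbit. The mean slopes $H_p,H_q$ of these branches satisfy $(H_p-1)(H_q-1)>1$, with a margin controlled by a cross-ratio.

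{\it Step 3.} The invariance of $J$ gives the opposite inequality for the mean slopes of the two return branches of $J$. For $\nu=1$ these slopes equal $H_p$ and $H_q$, and the proof is over. For $\nu<1$ we show that the distortion along the two orbits is paid for by the infinite derivative at $c$ together with the margin from Step 2.

The idea of bounding such a product from both sides is due to Cui and Ding \cite{CD}, who use the multipliers of $p$ and $q$. The horseshoe replaces their case analysis and makes the nonlinear estimates possible.

Section 2 contains Steps 1 and 2, and Section 3 contains Step 3. The Main Theorem and Theorem \ref{stable} are proved in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Traps}

In this section $f$ is any expanding Lorenz map on $[u,v]$, translated so that $c=0$. We write $O(x)$ for the orbit of $x$.

\begin{definition}
Let $u<p<0<q<v$ and put $J=(p,q)$, $L=(p,0)$, $R=(0,q)$. We call $J$ a \emph{trap} if
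\begin{enumerate}
\item $p$ and $q$ are periodic, with periods $\ell$ and $r$, and their orbits are distinct and avoid $J$;
\item $f^i(L)\cap J=\emptyset$ for $0<i<\ell$, and $f^\ell(L)\subset J$;
\item $f^j(R)\cap J=\emptyset$ for $0<j<r$, and $f^r(R)\subset J$.
\end{enumerate}
\end{definition}

In the terminology of \cite{CD}, the endpoints of a trap form a nice pair. Having a trap is invariant under topological conjugacy.

\begin{proposition}\label{reduction}
An expanding Lorenz map with positive entropy and no trap is conjugate to a $\beta$-transformation.
\end{proposition}

\begin{proof}
Let $\log\beta>0$ be the entropy, that is, the growth rate of the number of laps of $f^n$. By \cite[Theorem A]{AM}, there is a continuous nondecreasing surjection $\psi:I\to[0,1]$ with $\psi(f(y))-\psi(f(x))=\beta(\psi(y)-\psi(x))$ whenever $x,y$ lie on the same side of $0$. Let $m$ be the nonatomic measure with distribution function $\psi$. If $m$ has full support, $\psi$ is the required conjugacy.

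Otherwise some open interval is $m$-null. One of its iterates is a null open interval containing $0$. Let $J=(p,q)$ be the largest such interval. If $p=u$, then $\beta=\beta m((0,v))=m(f((0,v)))\le1$, which is false. So $p>u$, and likewise $q<v$.

Every left neighbourhood of $p$ has positive measure. A point with this property is not in $(p,q]$ and passes the property on to its image. Hence all points of $O(p)$ have it, and $O(p)$ avoids $(p,q]$.

Let $\ell\ge1$ be least such that $f^\ell(L)$ meets $J$; it exists because $f$ is expanding. Then $f^\ell(L)$ is a null open interval, so it lies in $J$. Its left endpoint $f^\ell(p)$ must therefore be $p$, and $\ell$ is the period of $p$ by minimality. The same argument applies to $q$ and $R$.

Each point of $O(q)$ is the right endpoint of a null interval $f^j(R)$, so it is not in $O(p)$. Thus $J$ is a trap.
\end{proof}

Now fix a trap $J$ and let $Z=O(p)\cup O(q)$. A \emph{basic interval} is a closed interval between consecutive points of $Z$. The only one containing $0$ is $\bar J$. For $z=f^i(p)$ with $0\le i<\ell$ put $L_z=f^i(L)$, and for $z=f^j(q)$ with $0\le j<r$ put $R_z=f^j(R)$. Every point of these intervals eventually enters $J$.

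We have $f(x)<x$ on $(0,v)$, since otherwise $[x,v]$ would be invariant. Hence $\max Z$ is the image of a negative point, and so $\max Z=f(p)$. Similarly $\min Z=f(q)$. As the two orbits are disjoint, $f(q)<p$ and $f(p)>q$.

Let $p^+$ be the least positive point of $O(p)$, and $q^-$ the greatest negative point of $O(q)$. Consider the basic interval that ends at $p^+$ and the one that starts at $q^-$. Both have their left endpoint in $O(q)$ and their right endpoint in $O(p)$. Let $W=[q',p']$ be the shorter of the two. Then
\begin{equation}\label{position}
p^+\ge|W|+|R|,\qquad |q^-|\ge|W|+|L|.
\end{equation}

\begin{lemma}\label{horseshoe}
There are closed intervals $X\ni p'$ and $Y\ni q'$ in $W$ with the following properties.
\begin{enumerate}
\item $f^\ell:X\to W$ and $f^r:Y\to W$ are homeomorphisms. All the intermediate images lie in basic intervals other than $\bar J$.
\item For $z=f^i(p')$ with $0\le i<\ell$, put $X_z=f^i(X)$. The intervals $X_z$ and $L_z$, $z\in O(p)$, have pairwise disjoint interiors. The symmetric statement holds along $O(q)$.
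\item $Y$ and $X$ are separated by a nonempty open interval $C$. For some $j\le\ell$ the map $f^j$ is continuous on $W$, and $f^j(C)$ contains $J$ or $R_{q'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be a subinterval of a basic interval, with right endpoint $z\in O(p)$. Let $y\in O(p)$ satisfy $f(y)=z$. Since $y\ne\min Z$ and $y\ne q$, the point $y$ is the right endpoint of a basic interval $[y',y]\ne\bar J$. As $f(y')\in Z$, the image of $[y',y]$ contains $K$. So $K$ pulls back to a subinterval of $[y',y]$ with right endpoint $y$. Pulling $W$ back $\ell$ times in this way gives $X$. The construction of $Y$ is symmetric. Note that the orbits of the endpoints of $X$ and $Y$ avoid $J$.

(2) The $X_z$ lie in different basic intervals. Each $L_z$ has left endpoint $z$ and contains no point of $Z$, so the $L_z$ are disjoint. Suppose that $L_z$ meets $X_y$. Then $[z,y]$ is the basic interval containing $X_y$. The left endpoint of $X_y$ is not in $L_z$, because its orbit avoids $J$, so it equals $z$. But this endpoint is eventually mapped to $q'\notin O(p)$, a contradiction.

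(3) Let $k$ be least with $0\in f^k(W)$. The intervals $f^i(W)$, $i\le k$, have their endpoints in $Z$. So they miss $J$ for $i<k$, while $f^k(W)\supset J$. The interval $f^k(Y)$ misses $J$: this follows from (1) if $k<r$, and from $f^k(Y)=f^{k-r}(W)$ if $k\ge r$. Likewise $f^k(X)$ misses $J$. Hence $C=W\setminus(X\cup Y)$ is an open interval with $f^k(C)\supset J$.

If $k\le\ell$, take $j=k$. Otherwise take $j=\ell$. The right endpoint of $f^\ell(C)$ is $q'$, and the orbit of its left endpoint avoids $J$. So $f^\ell(C)\supset R_{q'}$.
\end{proof}

\section{Expansion along a trap}

From now on $f$ is a power-law map, written as
$$
f(x)=v-A|x|^\nu\quad(x<0),\qquad f(x)=u+Bx^\nu\quad(x>0),
$$
and $\eps=1-\nu$. We shall use the following condition, in which $\rho$ is continuous and positive on $I$ and $\lambda>1$:
\begin{equation}\label{metric}
\rho(f(x))f'(x)\ge\lambda\rho(x)\qquad(x\ne0).
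\end{equation}
When it holds, we put $S=\dfrac{\max\rho}{\min\rho}\cdot\dfrac{\lambda}{\lambda-1}$.

\begin{theorem}\label{notrap}
An expanding power-law map has no trap in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu=1$;
\item[(b)] $\nu<1$ and $f'\ge1$;
\item[(c)] $\nu<1$, condition (\ref{metric}) holds, and $20S^6e^{2S^2}\eps\le1$.
\end{enumerate}
\end{theorem}

Throughout this section we assume that $J$ is a trap, and we keep the notation of Section 2.

\subsection{The lower bound}

Rescale so that $|W|=1$, and put
$$
h=|J|,\quad P=\frac{|L|}{h},\quad Q=\frac{|R|}{h},\quad H_p=\frac1{|X|},\quad H_q=\frac1{|Y|}.
$$
Thus $P+Q=1$. Define
$$
\kappa_p=PH_p,\quad \kappa_q=QH_q,\qquad
\mu_p=1+\frac{\kappa_p-1}{Q},\quad \mu_q=1+\frac{\kappa_q-1}{P}.
$$
Then $H_p-1=(Q/P)\mu_p$ and $H_q-1=(P/Q)\mu_q$. In particular $\mu_p,\mu_q>0$, and
$$
\mu_p\mu_q=(H_p-1)(H_q-1)=1+\frac{|C|\,|W|}{|X|\,|Y|}.
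$$
The branches of $f$ have Schwarzian derivative $(1-\nu^2)/(2x^2)\ge0$. Such maps do not increase the cross-ratio in the last term \cite[Section IV.1]{dMvS}. With $j$ as in Lemma \ref{horseshoe}(3), we obtain
\begin{equation}\label{lower}
\mu_p\mu_q\ge1+\frac{|f^j(C)|\,|f^j(W)|}{|f^j(X)|\,|f^j(Y)|}>1+\frac{|f^j(C)|}{|f^j(X)|}.
\end{equation}

For an interval $K$ on one side of $0$, let $D(K)=|f(K)|/|K|$ be the mean slope of $f$ on $K$. Taking products over $z\in O(p)$, we have $\prod D(X_z)=H_p$ and $\prod D(L_z)=|f^\ell(L)|/|L|\le1/P$. Therefore
\begin{equation}\label{ratio}
\kappa_p\le\prod_{z\in O(p)}\frac{D(X_z)}{D(L_z)}.
\end{equation}
The reflection $x\mapsto-x$ exchanges the roles of $p$ and $q$. So this estimate, and each estimate for $\kappa_p$ or $\mu_p$ below, has a counterpart for $\kappa_q$ or $\mu_q$, with $P$ and $Q$ interchanged.

\subsection{Technical lemmas}

Let $\nu<1$. Define $E\subset[p^+,v]$ to be the union of the $X_z$ with $z>p^+$ and the $L_z$ with $z\ge p^+$, where $z\in O(p)$. Put
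$$
\Lambda=\int_E\frac{dx}{x},\qquad \sigma=\frac{|X_{p^+}|}{p^+}\in(0,1),\qquad M=\max_z|L_z|,
$$
and define $d$ by $\nu D(X_{p^+})=e^{-\eps d}f'(p^+)$.

\begin{lemma}\label{distortion}
We have $d\ge1-\sigma$ and
$$
\log\kappa_p\le\frac\eps2\left(\Lambda-2d-\log\Big(1+\frac{|X_p|}{|L|}\Big)\right)+\frac{\eps M}{8p^+}.
$$
\end{lemma}

\begin{proof}
Put $y=1-\sigma$. Since $y^{-\eps}-1\ge\eps\log(1/y)\ge\eps(1-y)$,
$$
e^{-\eps d}=\frac{1-y^\nu}{1-y}=1-\frac{y(y^{-\eps}-1)}{1-y}\le1-\eps y\le e^{-\eps y}.
$$
This is the first assertion.

If $[x,y]$ does not contain $0$, then
\begin{equation}\label{means}
f'\Big(\frac{x+y}2\Big)\le D([x,y])\le\sqrt{f'(x)f'(y)}.
\end{equation}
The first inequality is the convexity of $f'$. The second reduces to $\sinh(\nu t)\le\nu\sinh t$ with $t=\frac12|\log(y/x)|$. We now estimate the factors in (\ref{ratio}). Recall that $X_z$ lies immediately to the left of $z$, and $L_z$ immediately to the right.

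If $z<p$, the factor is at most $1$, because $f'$ increases on $[u,0)$.

If $z=p$, then $D(L)=f'(p)/\nu$. By (\ref{means}) the factor is at most $\nu(1+|X_p|/|L|)^{-\eps/2}$.

Let $z>0$, and write $X_z=[x,z]$, $L_z=(z,z')$ and $t=|L_z|/z$. For $z=p^+$ we have $D(X_z)/f'(z)=e^{-\eps d}/\nu$. For $z>p^+$, (\ref{means}) gives $D(X_z)/f'(z)\le(z/x)^{\eps/2}$. In both cases, by (\ref{means}) and the identity $(1+t/2)^2=(1+t)+t^2/4$,
$$
\frac{f'(z)}{D(L_z)}\le\Big(1+\frac t2\Big)^{\eps}\le\Big(\frac{z'}z\Big)^{\eps/2}\exp\frac{\eps t^2}{8(1+t)}.
$$
Now $t^2/(1+t)=|L_z|(1/z-1/z')$, and the sum of these terms is at most $M/p^+$. By Lemma \ref{horseshoe}(2), the ratios $z/x$ (for $z>p^+$) and $z'/z$ multiply to $e^\Lambda$. The product of all the estimates is the stated bound.
\end{proof}

When $f'\ge1$, a large value of $\Lambda$ forces the intervals to gain length. We measure this gain by
$$
\Gamma=\int_{X_{p^+}\cup E}(f'-1)\,dx\ \ge0.
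$$

\begin{lemma}\label{growth}
Suppose that $f'\ge1$. Then $\Gamma\le1-|X|+|R|-\eps(|X|+|L|)$. If moreover $\Lambda\ge2d$, then $\Gamma\ge\eps p^+e^{\Lambda-2d}$.
\end{lemma}

\begin{proof}
The integrals of $f'-1$ over all the $X_z$ add up to $1-|X|$. Those over all the $L_z$ add up to $|f^\ell(L)|-|L|\le|R|$. The interval $X_p\cup L=[x,0)$ does not contribute to $\Gamma$. On it we have $\int f'=|x|f'(x)/\nu\ge(1+\eps)|x|$, and $|x|\ge|X|+|L|$. This proves the upper bound.

Since $f'(v)\ge1$, we have $f'(x)\ge(v/x)^\eps$ for $x>0$. For $x\in E$ let $t(x)=\int_{E\cap[p^+,x]}dy/y$. Then $x\ge p^+e^{t(x)}$ and $v/x\ge e^{\Lambda-t(x)}$. Hence
$$
\int_E(f'-1)\,dx\ge\eps p^+\int_0^\Lambda e^t(\Lambda-t)\,dt=\eps p^+(e^\Lambda-1-\Lambda).
$$
Also $f'(p^+)\ge e^{\eps\Lambda}$ and $1/\nu\ge e^\eps$, so $D(X_{p^+})-1\ge\eps(\Lambda+1-d)$.

Write $\Lambda=2d+y$ with $y\ge0$. Since $\Lambda+1-d>0$ and $\sigma\ge1-d$,
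$$
\frac{\Gamma}{\eps p^+}\ge e^\Lambda-1-\Lambda+(1-d)(\Lambda+1-d)=e^\Lambda-(2d+d^2+dy).
$$
Finally, $e^\Lambda-e^y=e^y(e^{2d}-1)\ge(1+y)(2d+2d^2)\ge2d+d^2+dy$. So the right-hand side is at least $e^y$.
\end{proof}

\begin{lemma}\label{upper}
Suppose that $f'\ge1$. Then $\mu_p\le1+h/3$. If $Q\ge2/7$, then also
$$
\mu_p\le1+\frac{h}{4+(7Q/2-1)h}.
$$
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_p$. We may assume that $U=\log\kappa>0$, since otherwise $\mu_p\le1$.

As $1/P\ge D(L)\ge1/\nu$, we have $P\le\nu$, and similarly $Q\le\nu$. Therefore $\eps\le1/2$.

Since $f'\ge1$, we have $|X_p|\ge|X|$ and $M\le h$. The first term in Lemma \ref{distortion} is thus at most
$$
\frac\eps2\log\frac{e^{\Lambda-2d}|L|}{|L|+|X|}\le\frac{\Gamma}{2e\,p^+}\cdot\frac{|L|}{|L|+|X|}.
$$
Indeed, the left side is negative if $\Lambda<2d$. Otherwise the inequality follows from $\log y\le y/e$ and the lower bound in Lemma \ref{growth}. The upper bound in that lemma now gives
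$$
p^+U\le\frac{|L|(1-|X|+|R|)}{2e(|L|+|X|)}-\frac{\eps Ph}{2e}+\frac{\eps h}8.
$$
As $2e<8$, the last two terms add up to at most $\eps Qh/8\le Qh/16$. With $|X|=P/\kappa$, $|L|=Ph$ and $|R|=Qh$, we compute
$$
\frac{|L|(1-|X|+|R|)}{|L|+|X|}=Qh+\frac{h(\kappa-1)}{1+\kappa h}.
$$
We have $p^+\ge1+Qh$ by (\ref{position}). Also $\kappa-1\le\kappa U$ and $\frac1{2e}+\frac1{16}<\frac14$. Hence
\begin{equation}\label{key}
\Big(1+Qh-\frac1{2e}\cdot\frac{\kappa h}{1+\kappa h}\Big)U\le\frac{Qh}4.
\end{equation}

The subtracted term in (\ref{key}) is less than $1/4$, so
$$U\le\frac{Qh}{3+4Qh}<\frac14.$$
It follows that $\kappa<e^{1/4}<e/2$, so the subtracted term is also at most $h/4$. For $Q\ge2/7$ this gives
$$U\le\frac{Qh}{4+(4Q-1)h}.$$
Substituting these two bounds into $Q(\mu_p-1)=e^U-1\le U/(1-U/2)$ yields the two assertions.
\end{proof}

\subsection{Proof of Theorem \ref{notrap}}

After a reflection we may assume that $Q\ge1/2$.

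\medskip
{\bf Case (a).} Every factor in (\ref{ratio}) equals $1$. So $\kappa_p,\kappa_q\le1$ and $\mu_p\mu_q\le1$, which contradicts (\ref{lower}).

\medskip
{\bf Case (b).} Lengths do not decrease under iteration, so $|f^j(C)|\ge|R|$ and $|f^j(X)|\le1$. By (\ref{lower}), $\mu_p\mu_q>1+Qh$. We show that Lemma \ref{upper} gives the opposite inequality.

Suppose that $P\ge2/7$. The numbers $k_1=7Q/2-1$ and $k_2=7P/2-1$ are nonnegative and have sum $3/2$. Hence
$$
\mu_p\mu_q-1\le\frac{h(8+5h/2)}{(4+k_1h)(4+k_2h)}\le\frac{h(8+5h/2)}{16+6h}\le\frac h2\le Qh.
$$
Suppose that $P<2/7$. Then $Q>5/7$, and
$$
\mu_p\mu_q\le\Big(1+\frac h{4+3h/2}\Big)\Big(1+\frac h3\Big)\le1+\frac h3+\frac h4<1+Qh.
$$
Either way we have a contradiction.

\medskip
{\bf Case (c).} By (\ref{metric}), $f$ multiplies the length $|K|_\rho=\int_K\rho$ by at least $\lambda$. Consequently
\begin{equation}\label{S}
\sum_{i=0}^n|f^i(K)|\le S|f^n(K)|\ \text{ if $f^n$ is continuous on $K$},\qquad P,Q\ge\frac1S.
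\end{equation}
For the second statement, note that $\lambda|R|_\rho\le|J|_\rho$, so that $|L|_\rho\ge(1-1/\lambda)|J|_\rho$, and similarly for $R$.

It follows that $\sum|X_z|\le S$, $\sum|L_z|\le Sh$ and $p^+\ge(1+h)/S$. Hence $\Lambda\le S^2$ and $M/p^+\le S^2$. Moreover $|X_p|/|L|\ge|X|/(S|L|)=1/(S\kappa_ph)$. By Lemma \ref{distortion},
$$
\log\kappa_p\le\eps S^2-\frac\eps2\log\Big(1+\frac1{S\kappa_ph}\Big),
$$
and the same holds for $\kappa_q$. Thus $\kappa_p,\kappa_q\le1+2\eps S^2\le2$, and
$$\mu_p\mu_q\le(1+2\eps S^3)^2\le1+5\eps S^3.$$

By (\ref{lower}), one of $\kappa_p,\kappa_q$ exceeds $1$. The bound for its logarithm then forces $h>e^{-2S^2}/(2S)$. By (\ref{S}) we have $|f^j(C)|\ge Qh/S$ and $|f^j(X)|\le S$. So (\ref{lower}) gives
$$
\mu_p\mu_q>1+\frac{h}{2S^2}>1+\frac{e^{-2S^2}}{4S^3}\ge1+5\eps S^3,
$$
a contradiction. \hfill$\Box$

\section{Proof of the Main Theorem}

\begin{proof}[Proof of the Main Theorem]
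By Proposition \ref{reduction}, it suffices to check that $f$ is expanding, has positive entropy and falls under Theorem \ref{notrap}. The first two properties hold whenever some iterate has derivative bounded below by a constant greater than $1$. In particular, they hold under (\ref{metric}).

\medskip
{\bf Part (2).} We use the coordinates of (\ref{family}) and first establish (\ref{metric}) for $\nu=1$. If $a,b>1$, take $\rho=1$. Otherwise we may assume by symmetry that $b\le1<a$. Expansion on average is equivalent to $(1-ac)(1-b)<bc(a-1)$. So there is $w>0$ with $w(a-1)>1-ac$ and $w(1-b)<bc$.

Take $\rho(x)=1/(x+w)$, which is the logarithmic coordinate used by Boshernitzan \cite{B} for circle maps with two slopes. Then $\rho(f(x))f'(x)/\rho(x)$ equals
$$
\frac{a(x+w)}{ax+1-ac+w}\ \text{ for }x<c,\qquad \frac{b(x+w)}{b(x-c)+w}\ \text{ for }x>c.
$$
These functions exceed $1$ on $[0,c]$ and $[c,1]$ respectively. This gives (\ref{metric}).

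For $\nu<1$ the slopes of the branches are at least $\nu a$ and $\nu b$, and the branches tend uniformly to the linear ones as $\nu\to1$. So (\ref{metric}) holds, with the same $\rho$ and one slightly smaller $\lambda$, for all nearby $(a,b,c)$ and all $\nu$ close to $1$. Cases (a) and (c) of Theorem \ref{notrap} now provide $\nu_0$. A finite cover gives the statement about compact sets.

\medskip
{\bf Part (1).} By part (2) we may assume that $\nu<1$. We return to the coordinates with $c=0$. Then $f'>1$ except possibly at $u$ and $v$. An interval whose iterates never meet $0$ would gain a definite amount of length at every step, so $f$ is expanding.

If neither $u$ nor $v$ is fixed, then $\inf\,(f^2)'>1$ and the entropy is positive. Suppose that, say, $u$ is fixed. The left branch is then onto $[u,v)$ and satisfies $f(x)>x$ on $(u,0)$, while the right branch covers a right neighbourhood of $u$. So for some $N$, each side of $0$ contains an interval that $f^N$ maps homeomorphically onto $(u,v)$. Again the entropy is positive. Case (b) of Theorem \ref{notrap} completes the proof.
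\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Translate so that $c=0$. The map $f$ has no trap and satisfies (\ref{metric}), with $\rho=1$ if $\inf f'>1$. If $|\log g'-\log f'|\le\delta$, integration from $0$ gives $|g-f|\le e^\delta-1$. So for small $\delta$ all these maps $g$ satisfy (\ref{metric}) with common $\rho$, $\lambda$ and $S$. They are therefore expanding and have positive entropy.

If the theorem fails, Proposition \ref{reduction} gives maps $g_n$, with $\delta_n\to0$, that have traps $J_n=(p_n,q_n)$. The estimates (\ref{S}) use only (\ref{metric}). They give
$$
e^{-\delta_n}A|L_n|^\nu\le|g_n(L_n)|\le S|J_n|\le S^2|L_n|.
$$
Since $\nu<1$, the lengths $|L_n|$ are bounded away from $0$, and so are the $|R_n|$. By (\ref{metric}), the periods of $p_n$ and $q_n$ are bounded.

Pass to a subsequence along which the periods and itineraries of $p_n$ and $q_n$ are constant, and $p_n\to p$, $q_n\to q$. Before they return, the iterates of $L_n$ and $R_n$ stay a definite distance from $0$. They therefore converge to the corresponding iterates of $L$ and $R$ under $f$. So $J=(p,q)$ satisfies conditions (2) and (3) in the definition of a trap, and $p,q$ are periodic with orbits avoiding $J$.

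For an expanding map, a periodic point is determined by its itinerary. Hence the itinerary of $q_n$ is not a shift of that of $p_n$, and so $O(p)\ne O(q)$. Finally, $g_n(q_n)<p_n$ gives $f(q)\le p$, and equality is now excluded. Thus $u<p$, and similarly $q<v$. So $J$ is a trap for $f$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

By Theorem \ref{notrap}(a), a map with a trap is not conjugate to a $\beta$-transformation. We construct a trap with periods $n+1$ and $n$, where $n$ is large. We may assume that $\theta>0$.

\medskip
{\bf Step 1: constants.} Fix $B\in[2/3,1)$ with $B>\theta$. Put $\tau=-\log B$, $\xi_0=1/(1-B)$ and $\xi(x)=x+\xi_0$. For $s\ge1$ let
$$
A_0=\xi_0^s(1-B^{2s}),\qquad m=\frac{s\,\xi_0^{s-1}}{A_0}=\frac{s(1-B)}{1-B^{2s}}.
$$
Choose $s>1$ so close to $1$ that
\begin{equation}\label{choice}
B^s>\theta,\qquad B^{-s}\big((\xi_0+1)^s-\xi_0^s\big)<A_0,\qquad m(1+B^{2s-1})>1.
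\end{equation}
This is possible. At $s=1$ the second inequality reads $1/B<1+B$, which is true. The left side of the third equals $1$ at $s=1$, and its logarithmic derivative there is
$$1+\frac{2B\log B}{1-B^2}=1-\frac{\tau}{\sinh\tau}>0.$$
By the third inequality we can fix $P,Q>0$ with $P+Q=1$, $P<m$ and $Q<B^{2s-1}m$.

\medskip
{\bf Step 2: the right branch.} Let $\gamma=s^{1/n}$ and $\nu=1/\gamma$. The right branch will be $x\mapsto-1+Bx^\nu$, with inverse $\phi(x)=((x+1)/B)^\gamma$. Put $K_n=\exp(\tau(\gamma+\dots+\gamma^n))$. Then $K_n\to\infty$ and $K_n^{\nu-1}=B^{s-1}$. We claim that for fixed $x\ge-1$ and $j\in\mathbb Z$,
\begin{equation}\label{limit}
\phi^{n+j}(x)/K_n\longrightarrow\big(B^{-j}\xi(x)\big)^s\qquad(n\to\infty).
\end{equation}

Let $x_k=\phi^k(x)$. For $k\ge2$ we have $x_k\ge B^{1-k}$ and
$$\log x_{k+1}=\gamma\big(\log x_k+\tau+\log(1+1/x_k)\big).$$
So for fixed $i\ge2$,
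$$
\log x_{n+j}=\gamma^{n+j-i}\log x_i+\tau(\gamma+\dots+\gamma^{n+j-i})+O(B^i),
$$
where the error is uniform in $n$. As $n\to\infty$, we have $x_i\to B^{-i}\xi(x)-\xi_0$. Hence every limit point of $\log(x_{n+j}/K_n)$ is within $O(B^i)$ of
$$s\log\big(B^{-i}\xi(x)-\xi_0\big)+s\tau(j-i).$$
Letting $i\to\infty$ proves (\ref{limit}).

\medskip
{\bf Step 3: the trap.} For small $t>0$ put $p=-Pt$, $q=Qt$ and $q_1=-1+Bq^\nu$. Define $A$ and $v$ by
$$
v-A|p|^\nu=\phi^n(p),\qquad v-A|q_1|^\nu=\phi^{n-2}(q).
$$
Let $f(x)=v-A|x|^\nu$ on $[-1,0)$ and $f(x)=-1+Bx^\nu$ on $(0,v]$. In the rest of the proof, limits are taken first as $n\to\infty$ and then as $t\to0$. A strict inequality between limits therefore holds when $t$ is small and $n$ is large depending on $t$.

By (\ref{limit}), $A/K_n\to A_0$ and $v/K_n\to\xi_0^s$. We claim that
\begin{equation}\label{inside}
v<\phi^n(q),\qquad v-A>\phi^{n-2}(p).
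\end{equation}
These inequalities are equivalent to
$$
A|p|^\nu<\phi^n(q)-\phi^n(p),\qquad A(1-|q_1|^\nu)<\phi^{n-2}(q)-\phi^{n-2}(p).
$$
After division by $tK_n$, they become in the limit $A_0P<s\xi_0^{s-1}$ and $A_0BQ<B^{2s}s\xi_0^{s-1}$. Both hold by the choice of $P$ and $Q$.

Since $f(-1)=v-A>0$ and $f(x)<x$ for $x>0$, the map $f$ is a power-law Lorenz map on $[-1,v]$. Let $J=(p,q)$. By construction, $f(p)=\phi^n(p)$ and $f^2(q)=\phi^{n-2}(q)$. By (\ref{inside}),
$$
f(L)\subset\phi^n(J),\qquad f(R)=(-1,q_1),\qquad f^2(R)\subset\phi^{n-2}(J).
$$
For small $t$ we have $q_1<p$, and the intervals $\phi^i(J)$, $i\ge1$, lie to the right of $J$. So $p$ has period $n+1$, $q$ has period $n$, and $J$ is a trap.

\medskip
{\bf Step 4: expansion.} The least slope of the left branch is $\nu A\to\infty$. The least slope of the right branch is $f'(v)=\nu Bv^{\nu-1}\to B^s$. So $f'\ge\theta$ by (\ref{choice}). In the normalization (\ref{family}),
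$$
\nu ac+\nu b(1-c)=\frac{\nu A+f'(v)v}{1+v}\longrightarrow1-B^{2s}+B^s>1.
$$

Since $v<\phi^{n+1}(0)$, every positive point that is not a preimage of $0$ enters $[-1,0)$ after $j\le n+1$ steps. The map $\phi^j$ is convex, and $\phi'>1$ on $[0,\infty)$. So on $[-1,0]$,
$$(\phi^j)'\le\phi^j(1)-\phi^j(0)\le\phi^{n+1}(1)-\phi^{n+1}(0).$$
The first return map to $[-1,0)$ therefore has derivative at least
$$
\frac{\nu A}{\phi^{n+1}(1)-\phi^{n+1}(0)}\longrightarrow\frac{A_0}{B^{-s}((\xi_0+1)^s-\xi_0^s)}>1.
$$
The return times are bounded and $f'\ge\theta>0$. Hence $\inf\,(f^N)'>1$ for some $N$. \hfill$\Box$

\end{document}
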